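\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bbc{{\mathbb C}}
\def\bbn{{\mathbb N}}
\def\bbp{{\mathbb P}}
\def\bbq{{\mathbb Q}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\bfv{{\bf v}}
\def\bfw{{\bf w}}
\def\cala{{\mathcal A}}
\def\calc{{\mathcal C}}
\def\cald{{\mathcal D}}
\def\calf{{\mathcal F}}
\def\cali{{\mathcal I}}
\def\call{{\mathcal L}}
\def\gp{{\mathfrak p}}
\def\gt{{\mathfrak t}}

\begin{document}

\title{On Type Changing in the Sasaki Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Sasaki cone $\gt^+$ is known to be able to contain both positive and indefinite Sasakian structures. We determine all the shapes that the subset $\gp^+$ of positive structures can take. On every compact Sasaki manifold $\gp^+$ is either empty or an open convex rational polyhedral cone, with at most one wall for each component of the union of the one-dimensional torus orbits. This leads to a necessary and sufficient condition for $\gp^+=\gt^+$. Conversely, every nested pair of open rational polyhedral cones in $\bbr^k$, $k\geq 2$, the larger one non-empty and strongly convex, is the pair $(\gp^+,\gt^+)$ of a simply connected Sasaki manifold with second Betti number one.
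\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to determine which subsets of a Sasaki cone $\gt^+$ can be the set $\gp^+$ of its positive Sasakian structures, those whose basic first Chern class $c_1(\calf_\xi)$ contains a positive $(1,1)$-form. We show that the threshold
\begin{equation}\label{threshold}
\cali(\xi)=\sup\{t\in\bbr~|~2\pi c_1(\calf_\xi)-t[d\eta_\xi]_B>0\}
\end{equation}
is always the minimum of finitely many linear functions of the Reeb field $\xi$. When $\gp^+$ is non-empty these functions are rational, so $\gp^+$ is a convex rational polyhedral cone, and a single Hermitian metric exhibits the positivity of all of its elements (Theorem \ref{main}). No hypothesis on $c_1(\cald)$, on the dimension or on regularity is needed. We then prove that there is no other restriction: both $\gt^+$ and $\gp^+$ can be prescribed arbitrarily among such cones (Theorem \ref{realize}).

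The set $\gp^+$ was introduced by Boyer and T{\o}nnesen-Friedman \cite{BT18}. They observed that it is open and conical, proved that it is empty or all of $\gt^+$ when $c_1(\cald)$ is torsion, and computed it in the two-dimensional $\bfw$-subcone of an $S^3_\bfw$-join. In the torsion case $\cali$ is linear; it is the weight of a pluricanonical form on the cone, familiar from \cite{MSY08,CS19}. For log Fano cones compare \cite[Proposition 2.6]{LW24}. Boyer, Huang and Legendre \cite{BHL18} showed that one positive structure forces the total transverse scalar curvature to be positive on all of $\gt^+$, and explicit positivity conditions are known for further special families, see for example \cite{BT21}. To our knowledge, even the connectedness of $\gp^+$ was not known in general.

We must add that Theorem 2.8 of \cite{BT18}, which asserts $\gp^+=\gt^+$ whenever $c_1(\cald)$ has a positive $(1,1)$ representative, does not hold as stated (Example \ref{counter}). Corollary \ref{entire} replaces it by a necessary and sufficient condition. Appendix \ref{maxtorus} proves that the tori in our construction are maximal, so that the cones we prescribe are full Sasaki cones.

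\section{The Sasaki Cone}\label{cone}
Throughout, $M$ is a compact connected manifold of dimension $2n+1\geq 3$ with a co-oriented CR structure $(\cald,J)$ of Sasaki type; see \cite{BG08} for background. We fix a compact torus $T$ of CR automorphisms whose Lie algebra $\gt$ contains the Reeb field of a compatible contact form $\eta$, and put
$$\gt^+=\{\xi\in\gt~|~\eta(\xi)>0\},\qquad \eta_\xi=\eta/\eta(\xi).$$
For $T$ maximal this is the Sasaki cone. Smaller tori are allowed in this section, so that subcones such as the $\bfw$-cone are covered. Rationality in $\gt$ and $\gt^*$ refers to the lattice of vector fields of period $2\pi$. An {\it open (rational) polyhedral cone} is the solution set, possibly empty, of finitely many strict homogeneous linear inequalities (with rational coefficients). It is {\it strongly convex} if its closure contains no line. The set of $t$ in \eqref{threshold} is an open half-line, so $\gp^+=\{\xi\in\gt^+~|~\cali(\xi)>0\}$. Note also that $\cali(a\xi)=a\cali(\xi)$ for $a>0$.

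As in \cite{MSY08,HS16}, we view all elements of $\gt^+$ on one complex manifold. Let $Y=M\times\bbr^+$ be the K\"ahler cone of $\eta$, without its apex, with radial function $r$ and $M=\{r=1\}$. The action of $T$ extends to a holomorphic action of $T^\bbc$. For $\xi\in\gt^+$ the function $(-J\xi)\log r=\eta(\xi)$ lies between positive constants. So the flow of $-J\xi$ gives a diffeomorphism $M\times\bbr\to Y$, depending smoothly on $\xi$, and we write $\log r_\xi$ for the resulting real coordinate. With $d^c=i(\bar\partial-\partial)$, the form $d^c\log r_\xi$ is the pullback of $\eta_\xi$. In particular $\log r_\xi$ is plurisubharmonic.

Let $h$ be a $T$-invariant Hermitian metric on $K_Y^{-1}|_M$, and let $h_\xi$ be its $J\xi$-invariant extension to $Y$. Its curvature is $\rho_{h,\xi}=-dd^c\log|e|_{h_\xi}$, where $e$ is any local holomorphic frame. In holomorphic coordinates with $\xi^{1,0}=\partial_0$, the norm of $\partial_0\wedge\dots\wedge\partial_n$ depends only on the transverse coordinates. Thus $h_\xi$ is a basic metric on the transverse anticanonical bundle, and $\rho_{h,\xi}|_M$ is a basic $(1,1)$-form representing $2\pi c_1(\calf_\xi)$. Inequalities between such forms are meant on $\cald$.

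If $\xi\in\gt^+$ is a primitive lattice vector, $X_\xi=M/S^1=Y/\bbc^*$ is a compact complex orbifold. It carries the canonical orbibundle $K_{orb}$ and a positive line orbibundle $H$ with curvature $d\eta_\xi$. The sections of $K_{orb}^{-q}\otimes H^j$ are the holomorphic sections $s$ of $K_Y^{-q}$ with $\call_\xi s=ijs$. We use Baily's theorem \cite{Bai57} that a positive line orbibundle on a compact orbifold has a power which is a very ample line bundle. In particular $X_\xi$ embeds $T^\bbc$-equivariantly in a projective space.

By an {\it eigensection} of {\it slope} $\lambda\in\gt^*$ we mean a non-zero holomorphic section $s$ of some $K_Y^{-q}$, $q\geq1$, such that
$$\call_\zeta s=-iq\lambda(\zeta)s\qquad\text{for all }\zeta\in\gt .$$
Slopes are rational. Taking a power does not change the slope, and the slope of a product is the average of the slopes weighted by the exponents $q$.

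\begin{lemma}\label{metrics}
The following hold:
\begin{enumerate}
\item $t<\cali(\xi)$ if and only if $\rho_{h,\xi}>t\,d\eta_\xi$ for some $T$-invariant $h$.
\item If eigensections $s_1,\dots,s_N$ of slopes $\lambda_1,\dots,\lambda_N$ have no common zero, there is a $T$-invariant $h$ with $\rho_{h,\xi}\geq (\min_j\lambda_j(\xi))\,d\eta_\xi$ for every $\xi\in\gt^+$.
\item If $\xi\in\gt^+$ is rational and $t<\cali(\xi)$, the eigensections whose slopes satisfy $\lambda(\xi)>t$ have no common zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a $T$-invariant $h_0$. By the transverse $\partial\bar\partial$-lemma \cite{ElK90}, the real basic $(1,1)$-forms in $2\pi c_1(\calf_\xi)$ are the forms $\rho_{h_0,\xi}+dd^c\varphi$ with $\varphi$ basic. If one of them exceeds $t\,d\eta_\xi$, this remains true after averaging $\varphi$ over $T$, and we take $h=e^{-2\varphi}h_0$. The converse is clear.

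(2) After taking powers, all $s_j$ are sections of the same $K_Y^{-q}$. Define $h$ by $\sum|s_j|_h^2=1$ on $M$. Since $s_j$ is holomorphic, $\call_{-J\xi}s_j=-q\lambda_j(\xi)s_j$. Hence $\sum|s_j|^2_{h_\xi}r_\xi^{2q\lambda_j(\xi)}=1$ on $Y$. Write $s_j=f_je^q$ locally and put $t=\min_j\lambda_j(\xi)$. Then
$$\rho_{h,\xi}-t\,dd^c\log r_\xi=\frac{1}{2q}\,dd^c\log\sum_j|f_j|^2r_\xi^{2q(\lambda_j(\xi)-t)}.$$
The logarithm of each summand is plurisubharmonic, hence so is the logarithm of the sum.

(3) By scaling we may take $\xi$ primitive. Choose a rational $t'$ with $t<t'<\cali(\xi)$. By Baily's theorem $K_{orb}^{-q}\otimes H^{-qt'}$ is a globally generated line bundle for suitable $q$. Its sections form a finite-dimensional representation of $T$, which has a basis of eigensections with $\lambda(\xi)=t'$.
\end{proof}

Let $\Sigma\subset M$ be the union of the one-dimensional $T$-orbits. The action has finitely many isotropy algebras $\gt_x$, and none of them meets $\gt^+$. So $\Sigma$ is the disjoint union of the zero sets of finitely many rational hyperplanes of $\gt$, and it has finitely many connected components $Z$. The isotropy algebra along $Z$ is $\ker u_Z$ for a unique primitive $u_Z\in\gt^*$ which is positive on $\gt^+$. The $u_Z$ span a closed convex cone $\calc\subset\gt^*$, the moment cone. Part (1) of the next lemma is well known, cf.\ \cite{MSY08}. Part (2) is the usual reduction to fixed points, as used for toric bundles in \cite{HMP10}.

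\begin{lemma}\label{orbits}
The following hold:
\begin{enumerate}
\item For $\xi\in\gt^+$ and $\zeta\in\gt$, the minimum of $\eta_\xi(\zeta)$ on $M$ is attained on $\Sigma$ and equals $\min_Z u_Z(\zeta)/u_Z(\xi)$. Hence $\gt^+=\{u_Z>0\text{ for all }Z\}$ is a strongly convex open rational polyhedral cone.
\item A family of eigensections with no common zero on $\Sigma$ has a finite subfamily with no common zero on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $d(\eta_\xi(\zeta))=-\iota_\zeta d\eta_\xi$, so $\zeta\in\gt_x+\bbr\xi$ at a minimum point $x$. For $\zeta$ outside finitely many proper subspaces this forces $x\in\Sigma$. On $Z$ we have $\eta_\xi(\zeta)=u_Z(\zeta)/u_Z(\xi)$, and the formula follows for all $\zeta$ by continuity. If every $u_Z(\zeta)$ vanishes, then $\eta(\zeta)\equiv0$, so $\zeta=0$.

(2) The common zero set is a $T^\bbc$-invariant analytic subset of $Y$. If it is non-empty, its image in a quotient $X_\xi$ is an invariant projective subvariety, which contains a fixed point by Borel's fixed point theorem. The circle in $M$ over this point lies in $\Sigma$, a contradiction. By compactness a finite subfamily has no common zero on $M$, hence none on $Y$.
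\end{proof}

Each $\zeta\in\ker u_Z$ acts on $T_xY$, $x\in Z$, with a complex trace $i\chi_Z(\zeta)$ that is independent of $x$. If an eigensection does not vanish at $x\in Z$, its slope therefore lies on the rational affine line
$$\Lambda_Z=\{\lambda\in\gt^*~|~\lambda=\chi_Z\text{ on }\ker u_Z\}.$$
We order $\Lambda_Z$ by declaring $\lambda\leq\lambda'$ when $\lambda'-\lambda\in\bbr_{\geq0}u_Z$. This is equivalent to $\lambda(\xi)\leq\lambda'(\xi)$ for one $\xi\in\gt^+$, and also for all $\xi\in\gt^+$. {\it So at a point of $\Sigma$ all Reeb fields rank the eigensections in the same order.} This is the observation on which the main theorem rests. Define points of $\Lambda_Z$ by
\begin{equation}\label{ell}
\begin{aligned}
\ell_x&=\sup\{\text{slopes of eigensections $s$ with $s(x)\neq0$}\},\\
\ell_Z&=\inf_{x\in Z}\ell_x .
\end{aligned}
\end{equation}
To see that they exist, take $\xi\in\gt^+$ primitive. An eigensection of slope $\lambda$ has an effective divisor on $X_\xi$, so
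\begin{equation}\label{effective}
\bigl(c_1(K_{orb}^{-1})-\lambda(\xi)c_1(H)\bigr)\cdot c_1(H)^{n-1}\geq0 .
\end{equation}
This bounds the slopes from above, while Lemma \ref{metrics}(3) gives $\ell_x(\xi)\geq\cali(\xi)$.

\begin{theorem}\label{main}
Let $Z$ run through the components of $\Sigma$.
\begin{enumerate}
\item For every $\xi\in\gt^+$ we have $\cali(\xi)=\min_Z\ell_Z(\xi)$. Hence
$$\gp^+=\{\xi\in\gt~|~u_Z(\xi)>0\text{ and }\ell_Z(\xi)>0\text{ for all }Z\}$$
is an open convex polyhedral cone, with at most one wall inside $\gt^+$ for each $Z$.
\item If $\gp^+$ is non-empty, every $\ell_Z$ is rational, and there is one $T$-invariant metric $h$ such that
$$\rho_{h,\xi}\geq\cali(\xi)\,d\eta_\xi\qquad\text{for all }\xi\in\gt^+.$$
In particular $\rho_{h,\xi}$ is positive for every $\xi\in\gp^+$ and semipositive for every $\xi\in\gt^+\cap\partial\gp^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
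(1) We have just seen that $\cali\leq\ell_Z$ at rational points of $\gt^+$. Let $\xi\in\gt^+$ be arbitrary and $t<\cali(\xi)$. Choose $h$ as in Lemma \ref{metrics}(1). The forms $\rho_{h,\xi'}$ and $d\eta_{\xi'}$ depend continuously on $\xi'$, so $t<\cali(\xi')\leq\ell_Z(\xi')$ for all rational $\xi'$ near $\xi$. Thus $t\leq\ell_Z(\xi)$, and $\cali(\xi)\leq\min_Z\ell_Z(\xi)$.

Conversely, let $t<\min_Z\ell_Z(\xi)$. By \eqref{ell} the eigensections with $\lambda(\xi)>t$ have no common zero on $\Sigma$. Lemma \ref{orbits}(2) and Lemma \ref{metrics}(2) then give $t<\cali(\xi)$.

(2) By (1) there is a primitive $\xi\in\gp^+$. Let $X$ be the projective variety underlying $X_\xi$ and $\Delta$ its branch divisor. Being locally a finite quotient, $X$ is $\bbq$-factorial and $(X,\Delta)$ is klt. Moreover $-(K_X+\Delta)$ is ample. Under these hypotheses $X$ is a Mori dream space, by Birkar, Cascini, Hacon and McKernan \cite[Corollary 1.3.2]{BCHM10}. Its Cox ring is thus finitely generated, and so is the multigraded section ring of any finite collection of line bundles. Choose $b\geq1$ such that $K_{orb}^{-b}$ and $H^b$ are line bundles on $X$. Then
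$$R=\bigoplus_{q\geq0,\ j\in\bbz}H^0(X,K_{orb}^{-bq}\otimes H^{bj})$$
is finitely generated. We take generators which are homogeneous and eigenvectors of $T$. Those with $q=0$ are functions on $Y$. The others are eigensections $s_1,\dots,s_N$, with slopes $\lambda_1,\dots,\lambda_N$.

Let $x\in Z$, and let $s$ be an eigensection of slope $\lambda$ with $s(x)\neq0$. Then $s^b\in R$ is a linear combination of monomials in the generators, all of slope $\lambda$, and one of them does not vanish at $x$. Consider a function $f$ occurring in that monomial, with $\zeta f=i\alpha(\zeta)f$. Since $f(x)\neq0$, the weight $\alpha$ vanishes on $\ker u_Z$. Since $H$ is ample, $\alpha(\xi)\geq0$. So $\alpha\in\bbr_{\geq0}u_Z$, and multiplication by $f$ can only lower a slope in $\Lambda_Z$. Hence $\lambda$ is at most a weighted average of those $\lambda_j$ for which $s_j(x)\neq0$. This proves
$$\ell_x=\max\{\lambda_j~|~s_j(x)\neq0\}.$$
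So $\ell_Z$ is one of the $\lambda_j$, and is rational.

Finally, keep only those $s_j$ which attain this maximum at some $x\in\Sigma$. They have no common zero on $\Sigma$, hence none on $Y$. By (1) their slopes satisfy $\lambda_j\geq\cali$ on $\gt^+$. Lemma \ref{metrics}(2) now provides $h$.
\end{proof}

\begin{corollary}\label{entire}
The following are equivalent:
\begin{enumerate}
\item $\gp^+=\gt^+$;
\item every $\ell_Z$ lies in $\calc\setminus\{0\}$;
\item some $K_Y^{-q}$ is generated by eigensections with slopes in $\calc\setminus\{0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{orbits}(1) and Farkas' lemma, $\calc\setminus\{0\}$ is the set of linear forms positive on $\gt^+$. So (1) and (2) are equivalent by Theorem \ref{main}. The sections kept at the end of its proof show that (1) implies (3). Lemmas \ref{orbits}(2) and \ref{metrics}(2) give the converse.
\end{proof}

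\begin{corollary}
Let $T$ be a maximal torus of a compact connected group $G$ of CR automorphisms. If $\gp^+$ is non-empty, it contains a $G$-invariant Reeb field.
\end{corollary}

\begin{proof}
The Weyl group preserves the convex set $\gp^+$, and the average of an orbit lies in the center of the Lie algebra of $G$.
\end{proof}

When $\Sigma$ consists of finitely many circles, the walls can be read off from the isotropy weights. Call two of these circles {\it adjacent} if they lie in the closure of one $T^\bbc$-orbit of complex dimension two.

\begin{proposition}\label{isolated}
Suppose that every $Z$ is a single orbit. For adjacent $Z,Z'$ the lines $\Lambda_Z$ and $\Lambda_{Z'}$ meet in exactly one point $\ell_{ZZ'}$, and $\cali=\min\ell_{ZZ'}$ on $\gt^+$, the minimum being over adjacent pairs.
\end{proposition}

\begin{proof}
By continuity and homogeneity it suffices to consider a primitive $\xi$. Every curve in $X_\xi$ is numerically equivalent to an effective sum of invariant curves; as in \cite{Hir84}, apply Borel's theorem to the closure of its orbit in the Chow variety. The fixed points are isolated, so the irreducible invariant curves $\Gamma$ are the closures of one-dimensional orbits. Since the nef cone is the closure of the ample cone,
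$$\cali(\xi)=\inf_\Gamma t_\Gamma,\qquad t_\Gamma=\frac{c_1(K_{orb}^{-1})\cdot\Gamma}{c_1(H)\cdot\Gamma}.$$
The normalization of $\Gamma$ is $\bbc\bbp^1$, with two fixed points corresponding to circles $Z,Z'$. An equivariant line bundle on it has degree zero exactly when its weights at these points agree. For $t$ rational and $q$ divisible, the weight of $K_{orb}^{-q}\otimes H^{-qt}$ at $Z$ is $q\lambda$, where $\lambda$ is the point of $\Lambda_Z$ with $\lambda(\xi)=t$. So the rational lines $\Lambda_Z,\Lambda_{Z'}$ share exactly one rational point, hence exactly one point, and its value at $\xi$ is $t_\Gamma$.
\end{proof}

Next we show what remains of positivity beyond the walls.

\begin{proposition}\label{big}
If $\gp^+$ is non-empty, some eigensection has its slope in the interior of $\calc$.
\end{proposition}

\begin{proof}
The set of slopes is closed under rational convex combinations. If it misses the interior of $\calc$, so does its convex hull. There is then a $\zeta\neq0$ with $u_Z(\zeta)\geq0$ for all $Z$ and $\lambda(\zeta)\leq0$ for all slopes $\lambda$. Take $\xi\in\gp^+$. By Lemma \ref{orbits}(1), $\eta_\xi(\zeta)$ attains its minimum $t\geq0$ at a point $x$ of some $Z$. The Killing field $\zeta-t\xi$ vanishes at $x$. Its weights on $\cald_x$ are, up to a positive factor, the eigenvalues of the Hessian of $\eta_\xi(\zeta)$ on $\cald_x$. So $\chi_Z(\zeta-t\xi)\geq0$, with equality only if $\zeta=t\xi$, in which case $t>0$. By Theorem \ref{main} some eigensection with $s(x)\neq0$ has $\lambda(\xi)>0$. Then $\lambda(\zeta)=\chi_Z(\zeta-t\xi)+t\lambda(\xi)>0$, a contradiction.
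\end{proof}

\begin{remark}
Apply \eqref{effective} to this slope $\lambda$, and pass to irrational $\xi$ by continuity. It bounds the average transverse scalar curvature from below by a positive multiple of $\lambda(\xi)>0$, which recovers the result of \cite{BHL18} quoted in the introduction. If $c_1(\cald)$ is torsion, then $2\pi c_1(\calf_\xi)=\cali(\xi)[d\eta_\xi]_B$, and \eqref{effective} gives $\cali\geq\lambda>0$ on $\gt^+$. This recovers Theorem 2.7 of \cite{BT18}.
\end{remark}

\section{The Hypersurface Construction}\label{construction}
For the converse of Theorem \ref{main} we start from a fiber join over $\bbc\bbp^m$ in the sense of Yamazaki \cite{Yam99,BT20}. Its torus is too large for our purpose, so we pass to a hypersurface which retains only a chosen subtorus.

Let $k\geq2$. Let $u_1,\dots,u_d$ be distinct rational linear forms spanning $(\bbr^k)^*$, all equal to $1$ at some $\xi_*\in\bbr^k$, and all different from their average $\bar u$. Let $T$ be the torus with Lie algebra $\bbr^k$ whose character lattice they generate. Choose an odd integer $\nu\geq1$ so large that the space of relations $\{\gamma\in\bbr^d~|~\sum\gamma_ju_j=0\}$ is spanned by integer vectors with all $|\gamma_j|\leq\nu$. Put
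$$u_0=\nu d\,\bar u,\qquad \cala=\Bigl\{\alpha\in\bbz_{\geq0}^d~\Big|~\sum_{j=1}^d\alpha_ju_j=u_0\Bigr\}.$$
The set $\cala$ is finite, since $|\alpha|=\nu d$ on it, and it contains $(\nu,\dots,\nu)$. Finally choose positive integers $a_0,\dots,a_d$ and integers $m,p\geq2$ such that
\begin{equation}\label{range}
0<e_\alpha:=p-a_0+\sum_{j=1}^d\alpha_ja_j<(m+1)(p-1)\qquad\text{for all }\alpha\in\cala .
\end{equation}
Once the $a_j$ are fixed, \eqref{range} holds for all large $p$, uniformly in $m\geq2$.

We let $\bbc^*\times T$ act on coordinates $x=(x_0,\dots,x_m)$, $y=(y_0,\dots,y_m)$ and $z=(z_1,\dots,z_d)$ as follows:
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $x_i$ & $y_i$ & $z_j$\\ \hline
degree under $\bbc^*$ & $1$ & $-a_0$ & $-a_j$\\ \hline
weight under $T$ & $0$ & $u_0$ & $u_j$\\ \hline
\end{tabular}
\end{center}
\medskip
Consider the polynomial
\begin{equation}\label{F}
F=\sum_{i=0}^mx_i^py_i+Q(x,z),\qquad Q=\sum_{\alpha\in\cala}\ \sum_{\substack{|\beta|=e_\alpha\\ 0\leq\beta_i<p}}x^\beta z^\alpha .
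\end{equation}
It has degree $p-a_0$ and weight $u_0$. We define
$$\hat Y=\{F=0,\ x\neq0,\ (y,z)\neq0\},\qquad Y=\hat Y/\bbc^*,$$
and let $M_F\subset Y$ be the level set $\psi=1$ of
$$\psi=|x|^{2a_0}|y|^2+\sum_{j=1}^d|x|^{2a_j}|z_j|^2 .$$

\begin{proposition}\label{MF}
$M_F$ is a compact simply connected CR manifold of Sasaki type with cone $Y$ and $H^2(M_F,\bbz)=\bbz$. The torus $T$ is a maximal torus of its CR automorphism group, and
$$\gt^+=\{\xi\in\bbr^k~|~u_j(\xi)>0,\ j=1,\dots,d\}.$$
\end{proposition}

\begin{proof}
Over the chart $x_i=1$ of $\bbc\bbp^m$ we can solve $F=0$ for $y_i$. Since $Q(x,0)=0$, this shows that $Y$ is smooth and that $\pi:Y\to\bbc\bbp^m$ is a fiber bundle with fiber $\bbc^{m+d}\setminus\{0\}$. In these coordinates $T$ acts linearly and effectively on the fiber.

The function $\psi$ is a positive combination of the $|f|^2$, where $f$ runs through the monomials $x^\beta y_i$ and $x^\beta z_j$ of degree $0$. These immerse $Y$, because $x\neq0$ and $(y,z)\neq0$. So $\psi$ is strictly plurisubharmonic. Along $M_F$ the form $\eta=\frac12d^c\log\psi$ satisfies
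\begin{equation}\label{moment}
\eta(\zeta)=u_0(\zeta)|x|^{2a_0}|y|^2+\sum_{j=1}^du_j(\zeta)|x|^{2a_j}|z_j|^2 ,
\end{equation}
and the same computation gives $(-J\xi_*)\log\psi\geq2$ on $Y$. So $M_F$ is a compact strictly pseudoconvex hypersurface with the transverse CR vector field $\xi_*$, hence of Sasaki type, and the flow of $-J\xi_*$ identifies $Y$ with its cone. The topological statements follow from the fibration $\pi$.

For $j\geq1$ the weight $u_0$ is not a multiple of $u_j$, so no monomial of $Q$ involves only $x$ and $z_j$. Hence $Y$ contains
$$Y_j=\{x\neq0,\ z_j\neq0,\ y=0,\ z_i=0\text{ for }i\neq j\}/\bbc^* .$$
On $M_F\cap Y_j$ we have $\eta(\zeta)=u_j(\zeta)$. Together with \eqref{moment} this determines $\gt^+$. The maximality of $T$ is proved in Appendix \ref{maxtorus}.
\end{proof}

\section{Positivity on Hypersurfaces and Joins}

\subsection{$K_Y^{-1}$ and $c_1(\calf_\xi)$}
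With the notation of Section \ref{construction}, put $|a|=a_1+\dots+a_d$ and
\begin{equation}\label{lambda}
\begin{gathered}
c=|a|+ma_0+p-m-1,\qquad \kappa=(m\nu+1)d\,\bar u,\\
\lambda_j=\kappa-\frac{c}{a_j}u_j\qquad(0\leq j\leq d).
\end{gathered}
\end{equation}
Note that $c>0$.

\begin{proposition}\label{bounds}
On the Sasaki cone of $M_F$ we have
$$\min_{0\leq j\leq d}\lambda_j\ \leq\ \cali\ \leq\ \min_{1\leq j\leq d}\lambda_j .$$
\end{proposition}

\begin{proof}
Contract the residue of $dx\wedge dy\wedge dz/F$ with the generator of the $\bbc^*$-action. This gives a trivialization $\Omega$ of the pullback of $K_Y$ to $\hat Y$, of degree $-c$ and weight $\kappa$. So the sections of $K_Y^{-q}$ are the $f\Omega^{-q}$ with $f$ holomorphic on $\hat Y$ of degree $-qc$. If $f$ has weight $u$, the slope is $\kappa-u/q$.

Take $q$ divisible by all $a_j$. The functions $y_i^{qc/a_0}$ and $z_j^{qc/a_j}$ give eigensections of slopes $\lambda_0$ and $\lambda_j$ with no common zero. Lemma \ref{metrics} gives the lower bound.

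Now fix $j\geq1$ and a point $P\in M_F\cap Y_j$. Its isotropy algebra is $\ker u_j$, so $P\in\Sigma$. Let $f\Omega^{-q}$ be an eigensection which does not vanish at $P$. Over $Y_j$ we have $f=z_j^tg(x)$ for an integer $t$ and a non-zero holomorphic function $g$ on $\bbc^{m+1}\setminus\{0\}$, homogeneous of degree $ta_j-qc$. This degree must be non-negative. So the slope $\kappa-(t/q)u_j$ is at most $\lambda_j$. Thus $\ell_P\leq\lambda_j$, and Theorem \ref{main} gives the upper bound.
\end{proof}

\subsection{Type Changing}
By Lemma \ref{orbits} and Theorem \ref{main}, the hypotheses on the cones in the following theorem are necessary.

\begin{theorem}\label{realize}
Let $k\geq2$, and let $\tau\subset\sigma\subset\bbr^k$ be open rational polyhedral cones with $\sigma$ non-empty and strongly convex. Then there are a compact simply connected Sasaki manifold $M$ with $H^2(M,\bbz)=\bbz$, a maximal torus $T$ of its CR automorphism group, and a rational linear isomorphism $\gt\cong\bbr^k$ under which
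$$\gt^+=\sigma\qquad\text{and}\qquad\gp^+=\tau .$$
\end{theorem}

\begin{proof}
Choose a rational $\xi_*\in\sigma$, lying in $\tau$ if $\tau$ is non-empty. Let $\calc$ be the closed dual cone of $\sigma$, and let $E$ be the set of generators of its extremal rays, normalized to equal $1$ at $\xi_*$. The average $\bar u$ of $E$ lies in the interior of $\calc$, while $E$ lies on the boundary.

Suppose first that $\tau$ is non-empty. Write $\tau=\{\xi\in\sigma~|~\phi_i(\xi)>0\text{ for all }i\}$ with finitely many rational forms $\phi_i\neq\bar u$ satisfying $\phi_i(\xi_*)=1$. For small rational $\epsilon>0$ the set of all $\bar u\pm\epsilon(\phi_i-\bar u)$ lies in the interior of $\calc$, is symmetric about $\bar u$, and does not contain $\bar u$. Let $u_1,\dots,u_d$ be the distinct elements of its union with $E$. Their number $d$ is independent of $\epsilon$, their average is $\bar u$, and they generate $\calc$. They satisfy the requirements of Section \ref{construction}. Take a large integer $b$ and put
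$$\epsilon=\frac{1}{2bd-1},\qquad c_0=bd-\frac12,\qquad\text{so that }(1+\epsilon)c_0=bd .$$
If $u_j=\bar u-\epsilon(\phi_i-\bar u)$ for some $i$, set $a_j=b$. Then
\begin{equation}\label{wall}
d\,\bar u-\frac{c_0}{a_j}u_j=\frac{1}{2b}\,\phi_i .
\end{equation}
For each other $j\geq1$, take $a_j$ so large that $d\,\bar u-(c_0/a_j)u_j$ lies in the interior of $\calc$. Next choose the odd integer $\nu$ as in Section \ref{construction}, and for $m$ odd put
$$a_0=\nu c_0+\frac12,\qquad p=\frac m2+c_0-|a|+1 .$$
Both are integers. We take $m$ so large that $m,p\geq2$ and \eqref{range} holds, and let $M=M_F$. By Proposition \ref{MF}, $\gt^+=\sigma$.

Substituting in \eqref{lambda} gives $c=(m\nu+1)c_0$. Therefore
$$\lambda_0=\frac{\kappa}{2a_0},\qquad \lambda_j=(m\nu+1)\Bigl(d\,\bar u-\frac{c_0}{a_j}u_j\Bigr)\quad(j\geq1).$$
By \eqref{wall}, a positive multiple of each $\phi_i$ occurs among $\lambda_1,\dots,\lambda_d$. All the remaining $\lambda_j$, including $\lambda_0$, are positive on $\sigma$. Proposition \ref{bounds} now gives $\gp^+=\tau$.

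If $\tau$ is empty, take $\{u_1,\dots,u_d\}=E$, all $a_j=1$ and $m=2$. Choose $\nu$, and then $p$ so large that \eqref{range} holds and $c>(2\nu+1)d$. Then $\lambda_1+\dots+\lambda_d=d\bigl((2\nu+1)d-c\bigr)\bar u$ is negative on $\sigma$. So $\cali<0$ by Proposition \ref{bounds}.
\end{proof}

\begin{remark}
The dimension $4m+2d-1$ of $M$ depends on the pair $(\tau,\sigma)$. We do not determine which pairs occur in a given dimension.
\end{remark}

\subsection{Examples}
The forms $\ell_Z$ of a join \cite{BGO07} are determined by those of its factors. For $i=1,2$ let $M_i$ be a Sasaki manifold with cone $Y_i$, torus $T_i$ and primitive Reeb field $\xi_i\in\gt_i^+$. Let $l_1,l_2$ be relatively prime positive integers such that $L=l_2\xi_1-l_1\xi_2$ generates a free circle action on $M_1\times M_2$. The quotient $M_1\star_{l_1,l_2}M_2$ has cone $Y=(Y_1\times Y_2)/\bbc^*$ and torus $T=(T_1\times T_2)/S^1$. Thus $\gt^*$ is the annihilator of $L$ in $\gt_1^*\oplus\gt_2^*$, and the components of $\Sigma$ are the sets $Z=(Z_1\times Z_2)/S^1$.

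\begin{proposition}\label{join}
We have $\ell_Z=(\ell_{Z_1}-t_1u_{Z_1},\ \ell_{Z_2}-t_2u_{Z_2})$, where $t_1,t_2\geq0$ are determined by $t_1t_2=0$ and $\ell_Z(L)=0$.
\end{proposition}

\begin{proof}
Eigensections on $Y$ are eigensections on $Y_1\times Y_2$ whose slope annihilates $L$. By the K\"unneth formula on $X_{\xi_1}\times X_{\xi_2}$, each is a sum of products $s_1\otimes s_2$ of that same slope. So the slopes occurring in \eqref{ell} at $(x_1,x_2)\in Z_1\times Z_2$ are the pairs $(\lambda,\lambda')$ of slopes occurring at $x_1$ and $x_2$ such that $l_2\lambda(\xi_1)=l_1\lambda'(\xi_2)$. This common value is an increasing coordinate on $\Lambda_Z$.

Every rational point of $\Lambda_{Z_i}$ strictly below $\ell_{x_i}$ occurs at $x_i$. Indeed, we may multiply a power of an eigensection by a power of a non-constant eigenfunction which does not vanish at $x_i$. So the coordinate of $\ell_{(x_1,x_2)}$ is $\min\{l_2\ell_{x_1}(\xi_1),\,l_1\ell_{x_2}(\xi_2)\}$. Now take the infimum over $Z_1\times Z_2$.
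\end{proof}

\begin{example}
Let $M_1$ be regular over $(N,[\omega_N])$ and let $M_2=S^3_\bfw$. The eigensections on $\bbc^2\setminus\{0\}$ are the multiples of $z^\alpha(\partial_1\wedge\partial_2)^q$, so both coordinate circles have $\ell_{Z_2}(\bfv)=v_1+v_2$. Take $T_1$ to be the Reeb circle, so that $\gt^+$ is the $\bfw$-cone, and put $\cali_N=\sup\{t~|~c_1(N)-t[\omega_N]>0\}$. For the Reeb field $\xi_\bfv$ induced by $(0,\bfv)$ we get
\begin{equation}\label{wcone}
\cali(\xi_\bfv)=v_1+v_2-\max\Bigl\{0,\ w_1+w_2-\frac{l_2}{l_1}\cali_N\Bigr\}\cdot\max\Bigl\{\frac{v_1}{w_1},\frac{v_2}{w_2}\Bigr\}.
\end{equation}
When $c_1(N)=\cali_N[\omega_N]$, the condition $\cali(\xi_\bfv)>0$ gives back the inequalities found in the proof of Proposition 4.2 of \cite{BT18}. Taking $T_1$ larger, Proposition \ref{join} also covers Reeb fields outside the $\bfw$-cone.
\end{example}

\begin{example}\label{counter}
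On $S^3\star_{4,1}S^3$, Equation \eqref{wcone} reads $\cali(\xi_\bfv)=v_1+v_2-\frac32\max\{v_1,v_2\}$. So the type changes at $v_1/v_2=\frac12$ and $2$, in agreement with Example 4.8 of \cite{BT18}. On the other hand $d\eta$ is exact on $M$, so on any Sasaki manifold $\rho^T+t\,d\eta$ is a positive $(1,1)$-form representing $2\pi c_1(\cald)$ for large $t$. Thus the hypothesis of Theorem 2.8 of \cite{BT18} holds here and its conclusion fails.

It does not help to read that hypothesis as saying that $c_1(\cald)$ is a positive multiple of the generator $\gamma$ used there for joins. Exchanging the factors identifies this CR manifold with $S^3\star_{1,4}S^3$, for which $c_1(\cald)=6\gamma$. In that description the $\bfw$-cone is entirely positive, but the full Sasaki cone is not.
\end{example}

\appendix
\section{Maximality of the torus}\label{maxtorus}
Here we complete the proof of Proposition \ref{MF}. We first find the holomorphic vector fields on $Y$ that commute with $T$, and then decide which of them can belong to a compact torus.

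\subsection{Preliminaries}
Let $V=\{F=0\}\subset\bbc^{2m+2+d}$. The differential $dF$ does not vanish on $\hat Y$, and $V\setminus\hat Y$ has codimension at least $m\geq2$ in $V$. So $F$ generates the ideal of $V$, and $V$ is normal by Serre's criterion. Hence a holomorphic function on $\hat Y$ extends to $V$, and then to an entire function. If it has a degree and a weight, averaging over $S^1\times T$ gives an extension with the same degree and weight. This extension is a polynomial: the value of the weight at $\xi_*$ bounds the exponents of $y$ and $z$, and the degree then bounds those of $x$.

\subsection{Invariant Vector Fields}
\begin{lemma}\label{fields}
Every $T$-invariant holomorphic vector field $W$ on $Y$ is the sum of an element of $\gt\otimes\bbc$ and a field induced by $\sum_ig_i(x,z)\,\partial/\partial y_i$ for some polynomials $g_i$.
\end{lemma}

\begin{proof}
On a fiber $\bbc^{m+d}\setminus\{0\}$ of $\pi$ all weights of $\xi_*$ are positive. By Hartogs' theorem, $T$-invariant holomorphic functions on it are constant. So $d\pi(W)$ is constant along the fibers, and $W$ covers a holomorphic vector field on $\bbc\bbp^m$. The latter comes from a matrix $A$, unique up to adding a scalar. Since $\hat Y$ is the fiber product of $Y$ and $\bbc^{m+1}\setminus\{0\}$ over $\bbc\bbp^m$, the pair $(W,A)$ defines a $\bbc^*\times T$-invariant vector field $D$ on $\hat Y$.

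The functions $Dz_j$ and $Dy_i$ are polynomials with the same degree and weight as $z_j$ and $y_i$. The forms $u_1,\dots,u_d$ are distinct and equal $1$ at $\xi_*$, while $u_0(\xi_*)=\nu d>1$. It follows that
$$Dx=Ax,\qquad Dz_j=\mu_jz_j,\qquad Dy_i=\sum_lB_{il}y_l+g_i(x,z)$$
with constants $\mu_j,B_{il}$. We regard $D$ as a derivation of the polynomial ring. Then $DF$ vanishes on $V$ and has the degree and weight of $F$, so $DF=\theta F$ for a constant $\theta$.

The coefficient of $y_l$ in this identity is
$$p\,x_l^{p-1}(Ax)_l+\sum_iB_{il}x_i^p=\theta x_l^p .$$
As $p\geq2$, the matrices $A$ and $B$ are diagonal, with $pA_{ll}+B_{ll}=\theta$. Next consider the terms without $y$, namely $\sum x_i^pg_i+DQ=\theta Q$. No monomial of $Q$ is divisible by any $x_i^p$. Hence
\begin{equation}\label{weights}
\sum_i\beta_iA_{ii}+\sum_j\alpha_j\mu_j=\theta
\end{equation}
for every monomial $x^\beta z^\alpha$ of $Q$.

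For fixed $\alpha\in\cala$ the set of exponents $\beta$ in \eqref{F} is invariant under permutations, and by \eqref{range} it contains a vector with two different entries. So \eqref{weights} forces all $A_{ii}$ to be equal, and we may take $A=0$. Then $\sum\alpha_j\mu_j=\theta$ for all $\alpha\in\cala$. By the choice of $\nu$, the differences $\alpha-(\nu,\dots,\nu)$ span the relations among the $u_j$. Therefore $\mu_j=u_j(\zeta)$ for some $\zeta\in\bbc^k$, and $B_{ll}=\theta=u_0(\zeta)$. So $D-\sum g_i\,\partial/\partial y_i$ belongs to $\gt\otimes\bbc$.
\end{proof}

\subsection{Compact Tori}
Let $T'\supset T$ be a torus of CR automorphisms of $M_F$. It commutes with $\xi_*$, so it acts holomorphically on the cone $Y$. Let $\zeta'\in\gt'$. By Lemma \ref{fields}, the corresponding holomorphic vector field differs from an element of $\gt\otimes\bbc$ by a field $W_0\in\gt'\otimes\bbc$ induced by $\sum g_i(x,z)\,\partial/\partial y_i$.

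The holomorphic functions on $Y$ of weight $u_0$ form a finite-dimensional representation of $T'$, so $W_0$ acts diagonalizably on them. They include the functions $x_0^{a_0}y_i$, which are annihilated by $W_0^2$ and hence by $W_0$. So all $g_i$ vanish on $\hat Y$, and $W_0=0$.

Thus $\zeta'=\zeta_1+J\zeta_2$ with $\zeta_1,\zeta_2\in\gt$. Since $\zeta'$ and $\zeta_1$ are tangent to $M_F$, so is $J\zeta_2$, which means $\eta(\zeta_2)\equiv0$. Evaluating on $M_F\cap Y_j$ gives $u_j(\zeta_2)=0$ for $j=1,\dots,d$, so $\zeta_2=0$. Hence $\gt'=\gt$, and $T$ is maximal. \qed

\end{document}
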